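\documentclass[reqno]{amsart}
\usepackage[left=1.25in, right=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\ssl}{\mathfrak{sl}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\hil}{\mathcal{H}}
\newcommand{\fw}{\mathbf{W}_f}
\newcommand{\CL}{\mathcal{C}_\ell}
\newcommand{\sR}{\mathscr{R}}

\begin{document}

\title{Plane waves and quantum Coxeter exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liu and Wu extended the correspondence between Coxeter exponents and the spectrum of an $ADE$ Dynkin diagram to representations of the Verlinde algebra of any simple Lie algebra at any level. We give a short proof of their theorem, starting from the fusion rule. One explicit formula turns eigenvectors of the adjacency matrices into eigenvectors of the translations, for graded and ungraded representations alike. The spectral theorem for the Verlinde algebra, on which the original proof rests, is deduced from the same formula.
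\end{abstract}

\maketitle

\section{Introduction}

In 1951, Coxeter related the eigenvalues of a product of simple reflections to those of the Cartan matrix \cite{Cox51}. For an $ADE$ Dynkin diagram with Coxeter number $h$, the number $e^{2\pi i m/h}$ occurs in the spectrum of the Coxeter element as often as $2\cos(\pi m/h)$ occurs in the spectrum of the adjacency matrix. Both operators can be described through quantum $\ssl_2$, as we recall in \S\ref{Sec:Background}.

Kac asked in 1994 for a version of the exponents beyond $\ssl_2$, and Gannon suggested in 2017 that the correspondence should persist there, see \cite[\S 1]{LW21}. Liu and Wu answered these questions. To a representation of the Verlinde algebra of a simple Lie algebra $\g$ at level $\ell$ they attached a quantum root space, on which the weight lattice acts by translations. Their main theorem \cite[Theorem 8.21]{LW21} expresses the eigenvalue multiplicities of the translations through those of the adjacency matrices. Its graded form and its application to exponents are \cite[Theorems 8.24 and 8.28]{LW21}.

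In this paper, we give a short proof of these three statements, collected in Theorem \ref{Thm:main}. The only earlier proof we know is the original one. It constructs an orthonormal basis of anti-symmetric characters, makes their span a $C^*$-algebra, diagonalizes the regular representation by a dimension count, and deduces the spectrum of a general representation. It then lifts this spectrum to an auxiliary eigenspace, whose Fourier dual is the root space. The graded case uses, in addition, an action of the center on eigenvectors and a splitting of the root space into translates of its neutral part.

We proceed in the opposite order and need none of these constructions. In \S\ref{Sec:Waves} we write down a bijection between the two kinds of eigenvectors and check it in two lines. This gives all the multiplicity formulas at once, with no knowledge of the spectrum. In \S\ref{Sec:Spectrum} we locate the spectrum by expanding one element of the root space, which the fusion rule supplies. Apart from the textbook Lie theory listed in \S\ref{Sec:Prelim}, we use only the characters of a finite abelian group. No inner product or involution enters. A summary is given in \S\ref{Sec:Summary}.

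\section{Background}\label{Sec:Background}

An eigenvector of a bipartite graph with eigenvalue $t+t^{-1}$ becomes an eigenvector of a Coxeter element when one of its two halves is rescaled by $t$. This device is classical, see \cite{Cox51,ACa76,BLM89} for the relation between the two spectra. Our Proposition \ref{Prop:wave} is its analogue for a general $\g$.

In 1980, Gabriel described $ADE$ root systems by additive functions on Auslander--Reiten quivers, where the Coxeter element becomes a translation \cite{Gab80}, see also Kirillov and Thind \cite{KT10}. In 2000, Ocneanu read additivity as a harmonicity condition over quantum $\ssl_2$ and proposed its extension to other quantum groups \cite{Ocn02}. The idea of extending the fusion matrices to the weight lattice by signed reflections, and of regarding them as harmonic functions, belongs to that theory, see the account of Coquereaux \cite[\S 2]{Coq17}. We use it in \S\ref{Sec:Spectrum}. The root spaces and exponents studied below are those of Liu and Wu, who also diagonalize the translations by characters.

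In 1988, Verlinde found that the modular $S$ matrix diagonalizes the fusion rules \cite{Ver88}. The resulting description of the spectrum by regular elements of finite order is well known, see \cite{Bea96,Hon17} and \cite[\S 7]{LW21}. Plane waves are a standard tool for difference operators on alcoves, see for instance \cite{DE13}. Our Lemma \ref{Lem:Racah} is a form of the quantum Racah formula \cite{Saw03}. Thus the statements in \S\ref{Sec:Spectrum} are known, but we prove them so that no part of the argument is left to a citation.

\section{Preliminaries}\label{Sec:Prelim}

Fix a simple complex Lie algebra $\g$ and a level $\ell\in\mathbb{N}$. We write $P$ for the {\bf weight lattice}, $Q$ for the {\bf root lattice}, and $Q_a$ for the lattice generated by the long roots. In types $ADE$ all roots count as long, so $Q_a=Q$. With $h^\vee$ the dual Coxeter number, put
$$n_c=h^\vee+\ell,\qquad Q_\ell=n_cQ_a,\qquad n_z=|P/Q|.$$
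We write $W$ for the {\bf Weyl group}, $\varepsilon$ for its sign, $\mathcal{C}$ for the set of dominant weights, $\fw$ for the set of {\bf fundamental weights}, and $\rho$ for the sum of the latter.

The {\bf maximal torus} is $T=\operatorname{Hom}(P,U(1))$, and $t^k$ denotes the value of $t\in T$ at $k\in P$. For a lattice $Q_\ell\subseteq A\subseteq P$, the character group of $P/A$ is
$$T_A=\{t\in T: t^j=1 \text{ for all } j\in A\}.$$
Put $T_\ell=T_{Q_\ell}$, and let $T_{\ell,0}$ consist of the elements of $T_\ell$ fixed by no reflection in $W$. Both sets are $W$-stable.

We view the group ring $\Z[P]$ as a ring of functions on $T$, with $e^k(t)=t^k$. For $k\in\mathcal{C}$, let $\chi_k=\sum_s \mu_k(s)e^s$ be the irreducible {\bf character} with highest weight $k$, and write $\chi_j\chi_k=\sum_{s\in\mathcal{C}}N_{j,k}^s\chi_s$. For $k\in P$, put $a_k=\sum_{\theta\in W}\varepsilon(\theta)e^{\theta k}$. If $\chi=\sum_s c(s)e^s$ is $W$-invariant, then
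\begin{equation}\label{Equ:Brauer}
\chi\, a_k=\sum_{\theta\in W}\varepsilon(\theta)\,\theta(\chi e^k)=\sum_s c(s)\,a_{k+s}.
\end{equation}

The {\bf affine Weyl group} $\widehat W=Q_\ell\rtimes W$ acts on $P$, and $\varepsilon$ extends to it with value $1$ on $Q_\ell$. The {\bf alcove} is $\CL=\{k\in\mathcal{C}+\rho:\langle k,r_+^\vee\rangle<n_c\}$, where $r_+$ is the highest root. It contains $\rho$. We use three classical facts, see \cite[Ch.~VI, \S\S 1--3]{Bou68} and \cite[\S\S 20--24]{Hum72}.
\begin{itemize}
\item[(F1)] For $k\in\mathcal{C}$, we have $\chi_k=a_{k+\rho}/a_\rho$, and $\mu_k$ is supported in $k+Q$.
\item[(F2)] The ring of $W$-invariants in $\Z[P]$ has the basis $\{\chi_k\}_{k\in\mathcal{C}}$ and is generated by $\{\chi_w\}_{w\in\fw}$.
\item[(F3)] Each weight is either fixed by a reflection in $\widehat W$, or else equals $\theta k$ for a unique pair $(\theta,k)\in\widehat W\times\CL$. No element of $\CL$ is of the first kind. The same holds with $W$ and $\mathcal{C}+\rho$ in place of $\widehat W$ and $\CL$.
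\end{itemize}
By (F2), the fundamental characters separate the $W$-orbits in $T$. Indeed, given two orbits, some element of $\mathbb{C}[P]$ is $0$ on one and $1$ on the other, and so is its average over $W$.

Call a function $g$ from $P$ to a torsion-free abelian group {\bf anti-symmetric} if $g(\theta k)=\varepsilon(\theta)g(k)$ for all $\theta\in\widehat W$. Such a function is $Q_\ell$-periodic. By (F3), every function on $\CL$ has a unique anti-symmetric extension.

The {\bf fusion ring} $R_\ell$, whose complexification is the Verlinde algebra, has a $\Z$-basis $\{x_k\}_{k\in\CL}$. We define $x_k$ for all $k\in P$ by anti-symmetric extension. The unit is $x_\rho$, and the product is given by the Kac--Walton rule \cite[Exercise 13.35]{Kac90}, \cite{Wal90}, which we take as the definition:
\begin{equation}\label{Equ:fusion}
x_jx_k=\sum_{s\in\mathcal{C}}N_{j-\rho,k-\rho}^{s}\,x_{s+\rho},\qquad j,k\in\CL.
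\end{equation}

A {\bf representation} is a unital ring homomorphism $\Pi:R_\ell\to\operatorname{End}(\hil)$, where $\hil$ is a finite dimensional complex vector space. Its {\bf adjacency matrices} are $\Pi_w=\Pi(x_{w+\rho})$, $w\in\fw$. For $t\in T$, put
$$\hil(t)=\{v\in\hil:\Pi_wv=\chi_w(t)v \text{ for all } w\in\fw\},\qquad m_\Pi(t)=\dim\hil(t).$$
Both depend only on the $W$-orbit of $t$.

\section{Plane waves}\label{Sec:Waves}

In this section, we construct the bijection between eigenvectors. To treat graded and ungraded representations together, we fix a lattice $B$ with $Q\subseteq B\subseteq P$.

\begin{definition}
A representation $\Pi$ is \emph{graded by $P/B$} if $\hil=\bigoplus_{k\in P/B}\hil_k$ and the projections $p_k$ onto the summands satisfy $\Pi_wp_k=p_{k+w}\Pi_w$ for all $k$ and all $w\in\fw$.
\end{definition}

Every representation is graded by $P/P$, with $p_k=I$. The graded representations of \cite{LW21} are those graded by $P/Q$ that also respect an involution.

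For a function $f:P/Q_\ell\to\hil$, define the translations and the difference operators by
$$(\tau_jf)(k)=f(k-j),\qquad \Delta_wf=\sum_s\mu_w(s)\,\tau_sf.$$

\begin{definition}
Suppose $\Pi$ is graded by $P/B$. Call $f$ \emph{neutral} if $f(k)\in\hil_{-k}$ for all $k$. For $Q_\ell\subseteq A\subseteq B$ and $t\in T_\ell$, put
\begin{align*}
\sR^B&=\{f \text{ neutral}:\Delta_wf=\Pi_wf \text{ for all } w\in\fw\},\\
\sR^B_A(t)&=\{f\in\sR^B:\tau_jf=t^jf \text{ for all } j\in A\}.
\end{align*}
The space $\sR^P$ is the \emph{full quantum root space}, and $\sR^Q$ is the \emph{quantum root space}.
\end{definition}

\begin{proposition}\label{Prop:wave}
Suppose $\Pi$ is graded by $P/B$ and $t\in T_\ell$. The map sending $v$ to the plane wave
$$f_v(k)=t^{-k}\,p_{-k}v$$
is an isomorphism from $\hil(t)$ onto $\sR^B_B(t)$.
\end{proposition}

\begin{proof}
The equations $\tau_jf=t^jf$, $j\in B$, say that $t^kf(k)$ depends only on the class of $k$ in $P/B$. A neutral solution therefore amounts to one vector in each summand of $\hil$. So the neutral solutions are exactly the functions $f_v$, $v\in\hil$, and $f_v$ determines $v$. By (F1), $p_{s-k}=p_{w-k}$ whenever $\mu_w(s)\neq0$. Hence
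\begin{align*}
(\Delta_wf_v)(k)&=\sum_s\mu_w(s)\,t^{s-k}\,p_{s-k}v=t^{-k}\,p_{w-k}\bigl(\chi_w(t)v\bigr),\\
(\Pi_wf_v)(k)&=t^{-k}\,\Pi_w\,p_{-k}v=t^{-k}\,p_{w-k}\bigl(\Pi_wv\bigr).
\end{align*}
These agree for all $k$ if and only if $\Pi_wv=\chi_w(t)v$.
\end{proof}

\begin{corollary}\label{Cor:sum}
Suppose $\Pi$ is graded by $P/B$. Then $m_\Pi$ is constant on the cosets of $T_B$ in $T_\ell$. For $Q_\ell\subseteq A\subseteq B$ and $t\in T_\ell$,
$$\sR^B_A(t)=\bigoplus_{u\in T_A/T_B}\sR^B_B(tu),\qquad \dim\sR^B_A(t)=\sum_{u\in T_A/T_B}m_\Pi(tu).$$
\end{corollary}

\begin{proof}
Translations by $B$ preserve neutrality and commute with $\Delta_w$ and $\Pi_w$. So the finite abelian group $B/Q_\ell$ acts on $\sR^B$. Its character group is $T_\ell/T_B$, so $\sR^B$ is the direct sum of the eigenspaces $\sR^B_B(t')$, $t'\in T_\ell/T_B$. The character $t'$ agrees with $t$ on $A$ exactly when $t'\in tT_A$. Finally, $\dim\sR^B_B(t')=m_\Pi(t')$ for every $t'\in T_\ell$ by Proposition \ref{Prop:wave}.
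\end{proof}

\section{Spectrum of representations}\label{Sec:Spectrum}

In this section, we show that the correspondence accounts for all of $\hil$, and that only points of $T_{\ell,0}$ contribute. This is the only place where the fusion rule is used. At small levels $w+\rho$ need not lie in $\CL$, and the next lemma covers that case as well.

\begin{lemma}\label{Lem:Racah}
For $w\in\fw$ and $k\in P$, we have $x_{w+\rho}\,x_k=\sum_s\mu_w(s)\,x_{k+s}$.
\end{lemma}

\begin{proof}
Let $q$ be the additive map from the $W$-invariants of $\Z[P]$ to $R_\ell$ with $q(\chi_s)=x_{s+\rho}$, $s\in\mathcal{C}$. By (F1) and (F3) for $W$, we have $q(a_k/a_\rho)=x_k$ for every $k\in P$. For $j,k\in P$, write $a_j/a_\rho=\sum_sc_j(s)e^s$. Equation \eqref{Equ:Brauer} gives
$$b(j,k):=q\Bigl(\frac{a_j}{a_\rho}\cdot\frac{a_k}{a_\rho}\Bigr)=\sum_sc_j(s)\,x_{k+s}.$$
The right side is anti-symmetric in $k$, because $c_j$ is $W$-invariant. Since $b(j,k)=b(k,j)$, it is also anti-symmetric in $j$. The product $x_jx_k$ has the same two properties, and it equals $b(j,k)$ on $\CL\times\CL$ by \eqref{Equ:fusion}. So $x_jx_k=b(j,k)$ for all $j,k\in P$. Take $j=w+\rho$.
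\end{proof}

\begin{theorem}\label{Thm:spectrum}
For any representation $\Pi$, we have $\hil=\bigoplus_{t\in T_{\ell,0}/W}\hil(t)$, and $\hil(t)=0$ for $t\in T\setminus T_{\ell,0}$.
\end{theorem}

\begin{proof}
Given $v\in\hil$, put $f(k)=\Pi(x_{-k})v$. This function is anti-symmetric, and it lies in $\sR^P$ by Lemma \ref{Lem:Racah}. By Proposition \ref{Prop:wave} and Corollary \ref{Cor:sum} with $A=Q_\ell$ and $B=P$, it is a sum of plane waves:
$$f(k)=\sum_{t\in T_\ell}t^{-k}v_t,\qquad v_t\in\hil(t).$$
If a reflection $\theta\in W$ fixes $t$, then comparing the coefficients of the character $k\mapsto t^{-k}$ in $f(\theta k)=-f(k)$ gives $v_t=-v_t$, so $v_t=0$. Therefore
$$v=f(-\rho)=\sum_{t\in T_{\ell,0}}t^{\rho}\,v_t,$$
and the spaces $\hil(t)$, $t\in T_{\ell,0}$, span $\hil$. The fundamental characters separate the $W$-orbits, so the spaces $\hil(t)$, $t\in T/W$, belong to distinct joint eigenvalues and are linearly independent. Both assertions follow.
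\end{proof}

\begin{remark}
In \cite{LW21}, $R_\ell$ is realized by taking for $x_k$ the restriction of $a_k$ to $T_{\ell,0}$, with the product $g\star g'=gg'/a_\rho$. Our argument applies directly to that ring, without identifying the two definitions. There the family $x_k$ is visibly anti-symmetric, $x_\rho$ is the unit, and Lemma \ref{Lem:Racah} is just Equation \eqref{Equ:Brauer}.
\end{remark}

\section{Quantum Coxeter exponents}\label{Sec:Exponents}

In this section, we recall the multiplicities introduced by Liu and Wu and read off their theorem.

\begin{definition}
For $t\in T_\ell$ and a lattice $Q_\ell\subseteq A\subseteq P$, put $m_A(t)=\dim\sR^P_A(t)$. If $\Pi$ is graded by $P/Q$ and $A\subseteq Q$, put $m_{A,0}(t)=\dim\sR^Q_A(t)$.
\end{definition}

\begin{definition}
The \emph{quantum Coxeter elements} are the translations $\tau_r$ by long roots $r$. They satisfy $\tau_r^{n_c}=I$. The \emph{quantum Coxeter exponent} $\Phi(t,r)\in\Z_{n_c}$ is determined by $e^{2\pi i\Phi(t,r)/n_c}=t^r$. Its multiplicity is
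$$m_\Phi(t)=\dim\{f\in\sR^P:\tau_rf=e^{2\pi i\Phi(t,r)/n_c}f \text{ for all long roots } r\}.$$
If $\Pi$ is graded by $P/Q$, then $m_{\Phi,0}(t)$ is defined in the same way with $\sR^Q$ in place of $\sR^P$.
\end{definition}

\begin{theorem}[Liu--Wu]\label{Thm:main}
Let $\Pi$ be a representation of $R_\ell$, for any simple $\g$ and any level $\ell$, and let $t\in T_\ell$.
\begin{itemize}
\item[(1)] For every lattice $Q_\ell\subseteq A\subseteq P$,
$$m_A(t)=\sum_{u\in T_A}m_\Pi(tu).$$
In particular, $m_P(t)=m_\Pi(t)=m_P(\theta t)$ for all $\theta\in W$, and
$$m_\Phi(t)=m_{Q_a}(t)=\sum_{u\in T_{Q_a}}m_\Pi(tu).$$
\item[(2)] Suppose $\Pi$ is graded by $P/Q$ and $Q_\ell\subseteq A\subseteq Q$. Then $m_\Pi$ and $m_A$ are constant on the cosets of $T_Q$ in $T_\ell$, and
$$m_{A,0}(t)=\sum_{u\in T_A/T_Q}m_\Pi(tu)=\frac{m_A(t)}{n_z}.$$
In particular, $m_{Q,0}(t)=m_\Pi(t)$, and
$$m_{\Phi,0}(t)=m_{Q_a,0}(t)=\sum_{u\in T_{Q_a}/T_Q}m_\Pi(tu).$$
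If $\g$ is of type $ADE$, then $m_{\Phi,0}(t)=m_\Pi(t)$.
\item[(3)] Only the terms with $tu\in T_{\ell,0}$ contribute to these sums, and the values of $m_\Pi$ on $T_{\ell,0}/W$ add up to $\dim\hil$.
\end{itemize}
\end{theorem}

\begin{proof}
The sums for $m_A$ and $m_{A,0}$ are Corollary \ref{Cor:sum} with $B=P$ and $B=Q$. In the second case the corollary also shows that $m_\Pi$, and hence $m_A$, is constant on the cosets of $T_Q$. Each coset has $n_z$ elements, so $m_A=n_zm_{A,0}$. The long roots generate $Q_a$, so $m_\Phi=m_{Q_a}$ and $m_{\Phi,0}=m_{Q_a,0}$. The particular cases are $A=P$, $Q$ and $Q_a$, where $Q_a=Q$ in types $ADE$. Part (3) is Theorem \ref{Thm:spectrum}.
\end{proof}

\begin{remark}
In \cite{LW21}, our $t$, $P$, $Q$, $Q_a$, $\sR^P$, $\sR^Q$ and $\tau_j$ are written $e^H$, $\mathscr{W}$, $\sR$, $\sR_a$, $\sR_\pi$, $\sR_{\pi,0}$ and $\vartheta_{-j}$. Three misprints in the arXiv version should be kept in mind when comparing statements.
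\begin{itemize}
\item[(a)] Definition 8.3 there has $f(k+s)$ in $\Delta_w$. The operator used in the proof of Lemma 8.4, and the one compatible with the grading, has $f(k-s)$ as here.
\item[(b)] The eigenvalue in Definition 8.27 is inverse to the one in Definition 8.20, although Theorem 8.28 equates the two multiplicities. We follow Definition 8.20. The other choice replaces $t$ by $t^{-1}$ in $m_\Phi$ and $m_{\Phi,0}$. This changes nothing when the $\Pi_w$ are real matrices, as for quivers, since then $m_\Pi(t^{-1})=m_\Pi(t)$.
\item[(c)] The last formula of Theorem 8.28 has $m_\Phi$ for $m_{\Phi,0}$. It appears in the form above in \cite[\S 9]{LW21}.
\end{itemize}
\end{remark}

For $\g=\ssl_2$ and an $ADE$ Dynkin diagram with Coxeter number $n_c$, the argument reads as follows:
\begin{enumerate}
\item $P=\Z$, $Q=2\Z$, and $T_{\ell,0}$ consists of the numbers $t=e^{\pi i m/n_c}\neq\pm1$, $m\in\Z$;
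\item $\hil=\hil_0\oplus\hil_1$ is spanned by the even and the odd vertices, and $\Pi_1$ is the adjacency matrix;
\item $\sR^Q$ is the space of complex additive functions, $f(k-1)+f(k+1)=\Pi_1f(k)$, and $\tau_2$ is a Coxeter element;
\item an eigenvector $v_0+v_1$ of $\Pi_1$ with eigenvalue $2\cos(\pi m/n_c)$ gives the wave $(v_0,\,t^{-1}v_1,\,t^{-2}v_0,\ldots)$, on which $\tau_2$ acts by $e^{2\pi i m/n_c}$.
\end{enumerate}

\section{Summary}\label{Sec:Summary}

\textbf{Main results:} Let $\Pi$ be a representation of the fusion ring of $\g$ at level $\ell$, graded by $P/B$. For $Q_\ell\subseteq A\subseteq B$ and $t\in T_\ell$, plane waves give an isomorphism
$$\bigoplus_{u}\hil(tu)\;\cong\;\sR^B_A(t),$$
where $u$ runs over representatives of $T_A/T_B$. The case $B=P$ is the main theorem of Liu and Wu, the case $B=Q$ is its graded form, and the case $A=Q_a$ is the correspondence of exponents sought by Kac and Gannon. Expanding the function $k\mapsto\Pi(x_{-k})v$ in plane waves shows that the spaces $\hil(t)$, $t\in T_{\ell,0}$, span $\hil$, so every joint eigenvalue of the adjacency matrices takes part in the correspondence.

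\end{document}
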